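# A short proof of energy decay rates for damped waves on the torus under non-polynomial derivative bound conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleinhenz showed that a bound $|\nabla W|\le W/q(W)$ on the damping gives an explicit energy decay rate for the damped wave equation on the torus. We give short proofs of his theorems for $y$-invariant damping and for general damping, and of the averaging theorem that connects them. The one-dimensional estimate comes from one weighted identity. The averaging theorem comes from Fourier series and one explicit test function, with no microlocal analysis. The proofs need two derivatives of the damping instead of nine and no concavity assumptions. They also gain a logarithm for exponentially vanishing damping.

## 1. Introduction

Let $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$, with points $z=(x,y)$. Throughout, $W\in L^\infty(\mathbb T^2)$ is nonnegative and not almost everywhere zero. We study solutions of

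$$
(\partial_t^2-\Delta+W\partial_t)u=0,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1),
$$

and their energy $E(u,t)=\frac12\int|\nabla u|^2+|\partial_tu|^2$. The energy *decays at rate* $r(t)$ if, for all data in $H^2\times H^1$ and all large $t$,

$$
E(u,t)^{1/2}\le Cr(t)\big(\|u_0\|_{H^2}+\|u_1\|_{H^1}\big).
$$

When some geodesics avoid the damping, the rate depends on how $W$ vanishes. The main results of [K25], Theorems 1.4–1.6 there, quantify this for vanishing that need not be polynomial. We reprove them in somewhat stronger form. Our Theorems 1.1–1.6 are numbered as in the revised version of that paper. Its separate results on damping that vanishes only along geodesics of a general manifold are not considered here.

We start with three consequences.

**Theorem 1.1.** *Let $\alpha>0$, $0\le\sigma<\pi$ and $W=\exp(-(|x|-\sigma)_+^{-\alpha})$. Then the energy decays at rate $t^{-1}\ln(2+t)^{\frac{\alpha+1}{\alpha}}$.*

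The exponent obtained in [K25] is $\frac{2\alpha+1}{\alpha}$. Next, write $W\in\mathcal D^{k,1/4}$ if $W\in W^{k,\infty}(\mathbb T^2)$, $|\nabla W|\le CW^{3/4}$ and $|\nabla^2W|\le CW^{1/2}$.

**Theorem 1.2.** *Let $W\in\mathcal D^{2,1/4}$ satisfy $|\nabla W|\le CW^{1-\varepsilon}$, where $0<\varepsilon\le\frac14$. Then the energy decays at rate $t^{-\frac{1+\varepsilon}{1+2\varepsilon}}$.*

**Theorem 1.3.** *Let $W\in\mathcal D^{2,1/4}$ be positive exactly on the open unit disc. Suppose that there it is comparable to $d^\beta\ln(e/d)^{-\gamma}$, where $d=1-|z|$, $\beta\ge4$ and $\gamma\in\mathbb R$. Then the energy decays at rate*

$$
t^{-\frac{\beta+5/2}{\beta+7/2}}\ln(2+t)^{-\frac{\gamma}{\beta+7/2}}.
$$

This is the rate derived in [K25, Section 6.2]. The theorem statement there has the opposite sign on $\gamma$, apparently a misprint.

To describe the approach we fix some notation. Tori and circles carry normalized Lebesgue measure, and $\|\cdot\|$ is the $L^2$ norm. The frequency $\lambda=1/h$ is large. Constants in $\lesssim$ and $\simeq$ do not depend on $\lambda$, on spectral parameters or on the solution. We aim to prove $\|P^{-1}\|\lesssim K(\lambda)$, where

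$$
P=-\Delta+i\lambda W-\lambda^2 .
$$

The function $q$ and the growth of $W$ enter only through the following property.

**Definition 1.** Let $1\le K(\lambda)=o(\lambda)$. A fixed function $w\ge0$ on a circle or torus *has a $K$-splitting* if, for each large $\lambda$, there are a Lipschitz function $a\ge0$ and an integrable function $b\ge0$ such that

$$
a\lesssim w\lesssim a+b,\qquad |\nabla a|\lesssim Kw,\qquad \lambda\int b\lesssim K. \tag{1.1}
$$

On a circle, a $K$-splitting gives the resolvent bound $K$. The conditions (1.1) are linear in $(w,a,b)$, so they survive finite sums and averaging along closed geodesics.

### 1.1. $y$-invariant damping

Let $\mathcal A=\begin{pmatrix}0&1\\ \Delta&-W\end{pmatrix}$ be the generator of the evolution on $\mathcal H=H^1\times L^2$.

**Assumption 1.** There is a Lipschitz function $V\ge0$ with $W\simeq V$ and

$$
|\nabla V|\le \frac{V}{q(V)}\quad\text{a.e. on }\{0<V\le\varepsilon_1\}.
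$$

Here $\varepsilon_1>0$, and $q$ is continuous and increasing, with $q(0)=0$ and $q(s)>0$ for $s>0$.

Let $\digamma(s)$ be the measure of $\{0<V\le s\}$. Fix $\delta>1$ and a positive, bounded, continuous, nondecreasing function $U$ with $\digamma(\delta s)\lesssim U(s)$. The choice $U=1$ is always allowed.

**Assumption 2.** $U(s)\gtrsim q(s)$ for small $s$.

We use the terminology of [K25] and [RSS19]. An *envelope inverse* of $F$ is a continuous function $\widetilde F^{-1}$ with $F(\widetilde F^{-1}(s))\simeq s$, as $s\to0$ or as $s\to\infty$ according to context. A function $m$ has *positive increase* if there are $c,\kappa,s_0>0$ such that $m(rs)\ge cr^\kappa m(s)$ for $r\ge1$ and $s\ge s_0$.

**Definition 2.** Let $p$ be any continuous increasing function that is positive for $s>0$. Put

$$
R_1(s)=sq(s)U(s),\qquad R_2(s)=s\min\big(q(s)^2,p(s)\big),
$$

$$
M_j(h)=h^{-2}\,\widetilde R_j^{-1}(h)\,U\big(\widetilde R_j^{-1}(h)\big),\qquad m_j(\lambda)=M_j(1/\lambda).
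$$

**Theorem 1.4.** *Suppose Assumption 1 holds, with $W$ and $V$ independent of $y$. Let $j=1$, or let $j=2$ and suppose Assumption 2 holds too. Then for small $h$,*

$$
\big\|(\tfrac ih-\mathcal A)^{-1}\big\|_{\mathcal L(\mathcal H)}\le CM_j(h).
$$

*If $m_j$ has positive increase, the energy decays at rate $1/\widetilde m_j^{-1}(t)$.*

**Remark.** In [K25] the case $j=1$ also requires $M_1(h)\ge h^{-1-\varepsilon}$, and the case $j=2$ also requires $|V''|\le V/p(V)$. Removing the first restriction gives the gain in Theorem 1.1.

### 1.2. Damping depending on $x$ and $y$

**Theorem 1.5.** *If $W\in\mathcal D^{2,1/4}$, then Theorem 1.4 holds without the requirement that $W$ and $V$ be independent of $y$.*

**Remark.** The version in [K25] takes $V=W\in\mathcal D^{9,1/4}$ and $U=1$, for which Assumption 2 is automatic. It also requires concavity of $s/q(s)$ and, when $j=2$, of $s/p(s)$.

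A unit vector $v$ is *periodic* if $v=n_v/|n_v|$ for a primitive $n_v\in\mathbb Z^2$. Put $T_v=2\pi|n_v|$ and

$$
A_vW(z)=\frac1{T_v}\int_0^{T_v}W(z+tv)\,dt.
$$

In the coordinates $x=z\cdot v^\perp$, $y=z\cdot v$, functions on $\mathbb T^2$ are $T_v$-periodic in both variables. As in [K25, Section 5.3], we regard $A_vW$ as a function of $x\in\mathbb S_v=\mathbb R/T_v\mathbb Z$. Lifting from $\mathbb T^2$ to the finite cover $\mathbb S_v\times\mathbb S_v$ preserves normalized integrals. Let $\mathcal A_v$ and $P_v$ denote $\mathcal A$ and $P$ with $A_vW$ in place of $W$.

**Theorem 1.6.** *Let $W\in\mathcal D^{2,1/4}$ and $1\le K(\lambda)=o(\lambda^{1/3})$. Suppose that for each periodic $v$ there are $C_v,\lambda_v$ such that one of the following holds for all $\lambda\ge\lambda_v$:*

*(a) $\|(i\lambda-\mathcal A_v)^{-1}\|_{\mathcal L(\mathcal H)}\le C_v\lambda K$;*

*(b) $\|(-\partial_x^2+i\lambda A_vW-\tau)^{-1}\|_{\mathcal L(L^2(\mathbb S_v))}\le C_vK$ for $0<\tau<\lambda/K$.*

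*Then $\|P^{-1}\|_{\mathcal L(L^2)}\le CK$ and $\|(i\lambda-\mathcal A)^{-1}\|_{\mathcal L(\mathcal H)}\le C\lambda K$ for large $\lambda$.*

In the notation of [K25], $K=1/\rho(h)$.

### 1.3. Literature review

Anantharaman and Léautaud [AL14] obtained decay rates from polynomial derivative bounds. For $W=(|x|-\sigma)_+^\beta$ the sharp rate is due to Kleinhenz [K19] and Datchev–Kleinhenz [DK20]. Shin [Sh26] studies rough $y$-invariant damping in a complementary regime, with no undamped strip.

Section 4 builds on the Morawetz argument of [DK20] and [K25]. From them we take Lemma 4.2, the functional $|u'|^2+\tau|u|^2$, and the idea of cutting the damping at a level that depends on $h$. Those papers use the real part of an identity like (4.4). It leaves an error that they treat by decomposing the source into many pieces, and [K25] needs a second argument for $j=2$. We keep the imaginary part as well, as in classical separation estimates for Schrödinger operators, and it absorbs that error directly.

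The reduction to averaged damping is due to Sun [Sun23] and was extended in [K25] and [DKP25]. These proofs rest on semiclassical measures and a pseudodifferential normal form.

Section 5 has two close precedents. Achammer and Kleinhenz [AK26] observed that on a single Fourier mode in $y$ the normal form becomes multiplication by a function. They used this to build quasimodes and so prove *lower* bounds on the resolvent. Our factor $e^\Phi$ is theirs, up to sign and normalization. We apply it to the adjoint equation, in the manner of Tartar's oscillating test functions [T09], to prove *upper* bounds. Deng [D26] localizes damped quasimodes to lattice points near a circle to show that $\|P^{-1}\|=o(\lambda)$ for all bounded $W$. We use a similar localization with a wider annulus. Such lattice arguments go back to Zygmund [Z74], Connes [C76] and Jaffard [J90].

### 1.4. Proof outline

Section 2 derives Theorems 1.1–1.3 from the general results. Section 3 recalls how resolvent bounds give decay. It contains the only research result we quote, the abstract semigroup theorem of [RSS19]. Section 4 proves Theorem 1.4, and Section 5 proves Theorems 1.5 and 1.6.

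## 2. Applications

For $\kappa>0$, the function $m(\lambda)=\lambda^\kappa(\ln\lambda)^\mu$ has positive increase, and

$$
1/\widetilde m^{-1}(t)\simeq t^{-1/\kappa}\ln(2+t)^{\mu/\kappa}. \tag{2.1}
$$

*Proof of Theorem 1.1.* We have $|\partial_xW|=\alpha W\ln(1/W)^{\frac{\alpha+1}\alpha}$ a.e. on $\{W>0\}$. Take $V=W$, $q(s)=\alpha^{-1}\ln(1/s)^{-\frac{\alpha+1}\alpha}$ and $U=1$. We may choose $\widetilde R_1^{-1}(h)=h\ln(1/h)^{\frac{\alpha+1}\alpha}$, so that $m_1(\lambda)=\lambda(\ln\lambda)^{\frac{\alpha+1}\alpha}$. Apply Theorem 1.4 and (2.1). ∎

*Proof of Theorem 1.2.* Take $V=W$, $q(s)=s^\varepsilon/C$ and $U=1$. Then $m_1(\lambda)\simeq\lambda^{\frac{1+2\varepsilon}{1+\varepsilon}}$. Apply Theorem 1.5 and (2.1). ∎

*Proof of Theorem 1.3.* Let $F_\beta(s)=s^\beta\ln(e/s)^{-\gamma}$ for $0<s\le1$, and $F_\beta(s)=0$ for $s\le0$. Then $F_\beta(\theta s)\lesssim F_\beta(s)$ for $0\le\theta\le1$, and the two sides are comparable when $\theta\ge\frac12$. In particular $W\simeq F_\beta(1-|z|^2)$. For $|x|<1$ and $r=\sqrt{1-x^2}$,

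$$
\int_{\mathbb R}F_\beta(1-x^2-y^2)\,dy=r\int_{-1}^1F_\beta\big(r^2(1-t^2)\big)\,dt\simeq F_{\beta+1/2}(1-|x|).
$$

The cover $\mathbb S_v\times\mathbb S_v$ contains finitely many copies of the disc. So $A_vW$ is comparable to a finite sum of translates of $w=F_{\beta+1/2}(s)$, where $s=(1-|x|)_+$. Put

$$
K=\big(\lambda(\ln\lambda)^{-\gamma}\big)^{\frac1{\beta+5/2}},\qquad a=w\min(1,Ks),\qquad b=w\mathbf 1_{\{s<1/K\}}.
$$

Then $a\le w\le a+b$. Since $s|w'|\lesssim w$, we have $|a'|\lesssim Kw$. Also $\lambda\int b\lesssim\lambda K^{-1}F_{\beta+1/2}(1/K)\simeq K$. Hence each $A_vW$ has a $K$-splitting, and Proposition 4.1 gives hypothesis (b) of Theorem 1.6. That theorem, Proposition 3.2 and (2.1) give the rate. ∎

## 3. Semigroup theory

This section is standard; compare [AL14].

**Lemma 3.1.** *For real $\lambda\ne0$, the operators $P$ and $i\lambda-\mathcal A$ are invertible. For $\lambda\ge1$,*

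$$
\lambda\|P^{-1}\|_{\mathcal L(L^2)}\le\|(i\lambda-\mathcal A)^{-1}\|_{\mathcal L(\mathcal H)}\lesssim1+\lambda\|P^{-1}\|_{\mathcal L(L^2)}.
$$

*Proof.* If $Pu=0$, the imaginary part of $\langle Pu,u\rangle$ gives $Wu=0$. Then $-\Delta u=\lambda^2u$, so $u$ is a trigonometric polynomial. It vanishes on a set of positive measure, so $u=0$. Since $P:H^2\to L^2$ is Fredholm of index zero, it is invertible.

The equation $(i\lambda-\mathcal A)(u,\phi)=(f_0,f_1)$ is equivalent to

$$
\phi=i\lambda u-f_0,\qquad Pu=f_1+(i\lambda+W)f_0.
$$

So $i\lambda-\mathcal A$ is invertible, and taking $f_0=0$ gives the first inequality.

Let $N=1+\lambda\|P^{-1}\|$. The inequality

$$
\|\nabla u\|^2\le\lambda^2\|u\|^2+\|Pu\|\|u\| \tag{3.1}
$$

shows that $P^{-1}:L^2\to H^1$ has norm $O(N)$. The same holds for $(P^*)^{-1}$, so by duality $P^{-1}:H^{-1}\to L^2$ has norm $O(N)$. Suppose $\|(f_0,f_1)\|_{\mathcal H}=1$. Since $P\phi=i\lambda f_1+\Delta f_0$, we get $\|\phi\|\lesssim N$, and hence $\lambda\|u\|\lesssim N$. As $\|Pu\|\lesssim\lambda$, (3.1) gives $\|\nabla u\|\lesssim N$. ∎

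**Proposition 3.2.** *Let $m$ be continuous and of positive increase. If $\|(i\lambda-\mathcal A)^{-1}\|\lesssim m(\lambda)$ for large $\lambda$, then the energy decays at rate $1/\widetilde m^{-1}(t)$.*

*Proof.* We use [RSS19, Theorem 3.2]:

> Let $B$ generate a bounded $C_0$-semigroup on a Hilbert space and have no spectrum on $i\mathbb R$. Suppose $\|(i\lambda-B)^{-1}\|\le M(|\lambda|)$ for all real $\lambda$, where $M$ is continuous, nondecreasing and of positive increase. Then $\|e^{tB}B^{-1}\|=O(1/M^{-1}(t))$ as $t\to\infty$, where $M^{-1}(t)=\sup\{s:M(s)\le t\}$.

Let $B$ be the operator induced by $\mathcal A$ on $(H^1/\mathbb C)\times L^2$, with the energy norm. It generates a contraction semigroup and has compact resolvent. It is injective, because $\Delta u=cW$ with $c$ constant forces $c=0$ and $u$ constant. With Lemma 3.1, this shows that $B$ has no imaginary spectrum.

The norm of $(i\lambda-B)^{-1}$ is even in $\lambda$, by complex conjugation, and is $O(m(|\lambda|))$. Positive increase implies $m(s)\simeq\max_{[s_0,s]}m$. So we can take $M$ to be a large multiple of this running maximum, extended as a constant to $[0,s_0]$. Finally, $m(M^{-1}(t))\simeq t\simeq m(\widetilde m^{-1}(t))$, and positive increase then forces $M^{-1}(t)\simeq\widetilde m^{-1}(t)$. ∎

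## 4. Proof for $y$-invariant $W$

Let $\mathbb S$ be a circle of any fixed length, and let $w\in L^\infty(\mathbb S)$ be nonnegative and nonzero. For $u\in H^2(\mathbb S)$ and $\tau\in\mathbb R$, write

$$
-u''+i\lambda wu-\tau u=f. \tag{4.1}
$$

**Proposition 4.1.** *If $w$ has a $K$-splitting, then $\|u\|\lesssim K\|f\|$ for all large $\lambda$ and all $\tau\le\lambda^2$.*

We first record two estimates that need no splitting.

**Lemma 4.2.** *For $\lambda\ge1$,*

$$
\lambda\int w|u|^2\le\|f\|\|u\|. \tag{4.2}
$$

*Moreover, there is $\tau_0>0$ such that $\|u\|\lesssim\|f\|$ whenever $\tau\le\tau_0$.*

*Proof.* Pair (4.1) with $u$. The imaginary part gives (4.2), and the real part gives $\|u'\|^2\le\tau\|u\|^2+\|f\|\|u\|$. Integrating $|u(x)|^2\lesssim|u(s)|^2+\|u'\|^2$ against $w(s)\,ds\,dx$ yields

$$
\|u\|^2\le C_0\Big(\|u'\|^2+\int w|u|^2\Big)\le C_0\tau\|u\|^2+2C_0\|f\|\|u\|.
$$

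Take $\tau_0=1/(2C_0)$. ∎

### 4.1. Proof of Proposition 4.1

By Lemma 4.2 we may assume $\tau_0\le\tau\le\lambda^2$ and $u\ne0$. Rescale $u$ so that the absolutely continuous function

$$
G=|u'|^2+\tau|u|^2
$$

has maximum $1$. Then $|u'|\le1$ and $\|u\|\le\tau^{-1/2}\lesssim1$. It therefore suffices to bound $\theta=K\|f\|$ below by a positive constant. We may assume $\theta\le1$. Note that $\|f\|\le\theta$.

With $a,b$ as in (1.1), put

$$
D=\lambda\int w|u|^2,\qquad I=\lambda\int a|u'|^2,\qquad J=\lambda\int w|uu'|.
$$

By (4.2),

$$
(K+\tau^{1/2})D\lesssim\theta. \tag{4.3}
$$

*Step 1: the weighted identity.* Multiply (4.1) by $\lambda a\bar u$ and integrate by parts:

$$
I+i\lambda^2\int aw|u|^2=\tau\lambda\int a|u|^2-\lambda\int a'u'\bar u+\lambda\int af\bar u. \tag{4.4}
$$

The modulus of the left side dominates both its real part and its imaginary part. Since $a\lesssim w$ and $|a'|\lesssim Kw$, we obtain

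$$
I+\|\lambda au\|^2\lesssim\tau D+KJ+\|f\|\,\|\lambda au\|.
$$

Young's inequality absorbs $\|\lambda au\|$ and leaves

$$
I\lesssim\tau D+KJ+\|f\|^2. \tag{4.5}
$$

*Step 2: the bound on $J$.* Since $w\lesssim a+b$ and $|u'|\le1$, we have $\lambda\int w|u'|^2\lesssim I+K$. By Cauchy–Schwarz, (4.5) and (4.3),

$$
J^2\lesssim D(I+K)\lesssim\tau D^2+KDJ+D\|f\|^2+KD\lesssim\theta J+\theta.
$$

Hence $J\lesssim\theta^{1/2}$.

*Step 3: the bound on $G$.* We have $\int a\gtrsim1$, because $\int w>0$ and $\int b\lesssim K/\lambda\to0$. Using (4.5) and $K,\tau^{1/2}\le\lambda$,

$$
\min G\lesssim\int aG\lesssim\frac{I+\tau D}\lambda\lesssim\tau^{1/2}D+J+\|f\|^2\lesssim\theta^{1/2}.
$$

By (4.1), $G'=2\operatorname{Re}\big((i\lambda wu-f)\bar u'\big)$. Therefore

$$
1=\max G\lesssim\min G+\int|G'|\lesssim\theta^{1/2}+J+\|f\|\lesssim\theta^{1/2}.
$$

This is the required lower bound on $\theta$. ∎

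### 4.2. Proof of Theorem 1.4

**Lemma 4.3.** *Suppose Assumption 1 holds, together with Assumption 2 if $j=2$. Let $K=hM_j(h)$. Then $A_vW$ has a $K$-splitting for every periodic $v$.*

*Proof.* Let $g=\widetilde R_j^{-1}(h)$, so that $g\to0$ and $K=\lambda gU(g)=o(\lambda)$. If $j=1$, then $R_1(g)\simeq h$ gives $K\simeq1/q(g)$. If $j=2$, then $R_2(g)\simeq h$ gives $K\gtrsim U(g)/q(g)^2$. Using Assumption 2 in the second case, we have in both cases

$$
K\gtrsim1/q(g)\to\infty.
$$

On $\mathbb T^2$ define

$$
a=(V-g)_+,\qquad b=g\,\mathbf 1_{\{0<V\le\delta g\}}.
$$

Then $a\le V\le\frac\delta{\delta-1}a+\delta b$, and $\lambda\int b=\lambda g\digamma(\delta g)\lesssim K$.

Almost everywhere, $|\nabla a|$ vanishes on $\{V\le g\}$, is at most $V/q(g)$ on $\{g<V\le\varepsilon_1\}$, and is at most $\varepsilon_1^{-1}\|\nabla V\|_\infty V$ on $\{V>\varepsilon_1\}$. So $|\nabla a|\lesssim KW$.

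Thus $(W,a,b)$ satisfies (1.1). The operator $A_v$ preserves inequalities and integrals and commutes with derivatives. So $(A_vW,A_va,A_vb)$ satisfies (1.1) as well. ∎

*Proof of Theorem 1.4.* Here $W=A_vW$ for $v=(0,1)$. On the Fourier mode $e^{iny}$, the equation $Pu=f$ is (4.1) with $w=W$ and $\tau=\lambda^2-n^2\le\lambda^2$. Lemma 4.3, Proposition 4.1 and Parseval's identity give $\|P^{-1}\|\lesssim hM_j(h)$. Now apply Lemma 3.1 and Proposition 3.2. ∎

## 5. Proof of the reduction to averaged damping

### 5.1. Proof of Theorem 1.5, assuming Theorem 1.6

By Lemma 4.3 and Proposition 4.1, for every periodic $v$, all large $\lambda$ and all $\tau\le\lambda^2$,

$$
\|(-\partial_x^2+i\lambda A_vW-\tau)^{-1}\|\le C_v\,hM_j(h).
$$

The inverse exists because the operator is injective and Fredholm of index zero.

Since $W\in\mathcal D^{2,1/4}$, Assumption 1 also holds with $V=W$ and $q(s)=cs^{1/4}$. For this choice and $U=1$ we have $hM_1(h)\simeq\lambda^{1/5}$. So the same resolvent is also bounded by $C_v\lambda^{1/5}$.

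Hypothesis (b) of Theorem 1.6 therefore holds with $K=\min(hM_j(h),\lambda^{1/5})=o(\lambda^{1/3})$. That theorem and Proposition 3.2 complete the proof. ∎

### 5.2. Proof of Theorem 1.6: start of the contradiction argument

By Lemma 3.1 it is enough to prove $\|P^{-1}\|\lesssim K$. If this fails, then along a sequence $\lambda\to\infty$ there are $u\in H^2(\mathbb T^2)$ with

$$
\|u\|=1,\qquad Pu=f,\qquad K\|f\|\to0.
$$

All limits below are taken along this sequence. The imaginary part of $\langle Pu,u\rangle$ gives

$$
\lambda\int W|u|^2\le\|f\|. \tag{5.1}
$$

Consequently

$$
\|(\Delta+\lambda^2)u\|\le\|f\|+\lambda\|Wu\|\lesssim\|f\|+(\lambda\|f\|)^{1/2}=o\big((\lambda/K)^{1/2}\big).
$$

Since $\lambda/K\to\infty$, we can choose $k\to\infty$ such that

$$
\|(\Delta+\lambda^2)u\|=o(k),\qquad k^2=o(\lambda/K). \tag{5.2}
$$

For $X\subset\mathbb Z^2$, let $\Pi_X$ be the projection onto the Fourier modes in $X$. Put

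$$
S=\big\{n\in\mathbb Z^2:\ \big||n|^2-\lambda^2\big|\le k\big\}.
$$

By Parseval's identity and (5.2),

$$
\|u-\Pi_Su\|\le k^{-1}\|(\Delta+\lambda^2)u\|\to0. \tag{5.3}
$$

### 5.3. Periodic directions

For periodic $v$, the points of $S$ lying nearly in the direction $v$ form the set

$$
S_v=\big\{n\in S:\ n\cdot v>0,\ |\lambda^2-(n\cdot v)^2|\le5k^2\big\}.
$$

**Lemma 5.1.** *Fix a periodic $v$ and $m\in\mathbb Z^2\setminus\{0\}$. For large $\lambda$ the following hold.*

1. *If $S_v\neq\emptyset$, then $n\cdot v$ takes a single value $\eta=\lambda+o(1)$ on $S_v$.*
2. *If $n$ and $n+m$ lie in $S$, then $n\in S_{v'}$ for one of the two unit vectors $v'\perp m$.*
3. *If $n\in S_v$ and $n+m\in S$, then $n+m\in S_v$.*

*Proof.* On $S_v$ we have $|\lambda-n\cdot v|\le5k^2/\lambda\to0$, while $n\cdot v\in|n_v|^{-1}\mathbb Z$. This proves (1).

If $n,n+m\in S$, then $\big|2n\cdot m+|m|^2\big|\le2k$. So for large $\lambda$,

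$$
|n\cdot m|\le2k. \tag{5.4}
$$

For a unit vector $v'\perp m$, Pythagoras gives $|\lambda^2-(n\cdot v')^2|\le k+4k^2\le5k^2$. In particular $n\cdot v'\ne0$, and choosing the sign of $v'$ proves (2).

If also $n\in S_v$, then $(n\cdot v^\perp)^2\le k+5k^2$, so $n\cdot m=\eta\,(m\cdot v)+O(k)$. Since $k=o(\eta)$, (5.4) forces $m\cdot v=0$. Then $(n+m)\cdot v=n\cdot v$, which proves (3). ∎

The next lemma is the only place where the hypothesis on the averages is used.

**Lemma 5.2.** *For each periodic $v$, the function $u_v=\Pi_{S_v}u$ tends to $0$ in $L^2$.*

*Proof.* We may discard those $\lambda$ for which $S_v$ is empty. Use the coordinates $x=z\cdot v^\perp$, $y=z\cdot v$, and write $A=A_vW$. By Lemma 5.1(1), $u_v=e^{i\eta y}\varphi(x)$. Put $\tau=\lambda^2-\eta^2$, so that

$$
|\tau|\le5k^2=o(\lambda/K).
$$

Since $W\in\mathcal D^{2,1/4}$ is bounded, $|\partial^\alpha W|\lesssim W^{1/2}$ for $|\alpha|\le2$. By Cauchy–Schwarz,

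$$
A_v(|\partial^\alpha W|)\lesssim A^{1/2},\qquad|\alpha|\le2. \tag{5.5}
$$

*Step 1: the averaged adjoint equation.* Let $\zeta=(P_v^*)^{-1}u_v$, which exists by Lemma 3.1. Since $P_v^*$ commutes with translations in $y$, we have $\zeta=e^{i\eta y}\psi(x)$ with $\psi\in H^2(\mathbb S_v)$, and

$$
-\psi''-i\lambda A\psi-\tau\psi=\varphi,\qquad\|\varphi\|\le1. \tag{5.6}
$$

We claim that $\|\psi\|\lesssim K$. Under hypothesis (a), this follows from Lemma 3.1 applied to $A$. Under hypothesis (b), take the complex conjugate of (5.6), and use (b) if $\tau>0$ and Lemma 4.2 if $\tau\le0$.

Pairing (5.6) with $\psi$ and taking imaginary parts gives

$$
\|A^{1/2}\psi\|^2\lesssim K/\lambda\to0. \tag{5.7}
$$

Pairing it with $A\psi$ and taking real parts gives

$$
\int A|\psi'|^2=\tau\int A|\psi|^2+\frac12\int A''|\psi|^2+\operatorname{Re}\int A\varphi\bar\psi.
$$

By (5.5), $|A''|\lesssim A^{1/2}$, so the middle term is $O(\|\psi\|\|A^{1/2}\psi\|)$. Using (5.7) and $K=o(\lambda^{1/3})$, we get

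$$
\|A^{1/2}\psi'\|^2\lesssim\frac{|\tau|K}\lambda+\Big(\frac{K^3}\lambda\Big)^{1/2}+\Big(\frac K\lambda\Big)^{1/2}\to0. \tag{5.8}
$$

*Step 2: the test function.* On $\mathbb T^2$ define

$$
\Phi_0(z)=\frac1{T_v}\int_0^{T_v}t\,W(z+tv)\,dt,\qquad\Phi=-\frac\lambda{2\eta}\Phi_0.
$$

These functions are real and belong to $W^{2,\infty}(\mathbb T^2)$. Integration by parts in $t$ gives $\partial_y\Phi_0=W-A$. Since $\lambda/\eta\to1$, (5.5) gives $|\partial^\alpha\Phi|\lesssim A^{1/2}$ for $|\alpha|\le2$. Also $e^\Phi$ converges uniformly to the fixed positive continuous function $B=e^{-\Phi_0/2}$.

As $\partial_y\zeta=i\eta\zeta$, we have $-2\,\partial_y\Phi\,\partial_y\zeta=i\lambda(W-A)\zeta$. This term replaces $W$ by $A$ when we apply $P^*=-\Delta-i\lambda W-\lambda^2$ to $e^\Phi\zeta\in H^2$:

$$
P^*(e^\Phi\zeta)=e^\Phi\Big(P_v^*\zeta-2\,\partial_x\Phi\,\partial_x\zeta-\big(\Delta\Phi+|\nabla\Phi|^2\big)\zeta\Big).
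$$

The last two terms tend to $0$ in $L^2$, by (5.8) and (5.7). Thus $P^*(e^\Phi\zeta)=Bu_v+o_{L^2}(1)$. Pairing with $u$ gives

$$
\langle u,Bu_v\rangle=\langle f,e^\Phi\zeta\rangle+o(1)=O(K\|f\|)+o(1)=o(1). \tag{5.9}
$$

*Step 3: orthogonality.* For each fixed $m\in\mathbb Z^2$ and large $\lambda$,

$$
\langle\Pi_{S\setminus S_v}u,\;e^{im\cdot z}u_v\rangle=0.
$$

This is clear for $m=0$, and it follows from Lemma 5.1(3) otherwise. Approximating $B$ uniformly by trigonometric polynomials and using (5.3), we get $\langle u-u_v,Bu_v\rangle\to0$. Together with (5.9) this gives

$$
(\min B)\|u_v\|^2\le\langle u_v,Bu_v\rangle\to0.
$$

Since $\min B>0$, the lemma follows. ∎

### 5.4. Conclusion of the proof of Theorem 1.6

The function $W$ is continuous and has positive mean. So there is a real trigonometric polynomial $\chi\le W$ with mean $c_0>0$: approximate $W$ uniformly and subtract a small constant.

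Let $\mathcal V$ be the set of unit vectors perpendicular to some nonzero frequency of $\chi$. This is a fixed finite set of periodic directions. Put

$$
S'=S\setminus\bigcup_{v\in\mathcal V}S_v,\qquad\tilde u=\Pi_{S'}u.
$$

By (5.3) and Lemma 5.2, $\|u-\tilde u\|\to0$. By Lemma 5.1(2), for large $\lambda$ no two points of $S'$ differ by a nonzero frequency of $\chi$. So only the mean of $\chi$ contributes to $\int\chi|\tilde u|^2$, and (5.1) gives

$$
c_0\|\tilde u\|^2=\int\chi|\tilde u|^2\le\int W|\tilde u|^2=\int W|u|^2+o(1)\to0.
$$

This contradicts $\|\tilde u\|\to1$ and proves Theorem 1.6. ∎

## References

[AK26] B. Achammer and P. Kleinhenz, *Optimal decay for waves damped by superellipses*, arXiv:2606.06166.

[AL14] N. Anantharaman and M. Léautaud, *Sharp polynomial decay rates for the damped wave equation on the torus*, with an appendix by S. Nonnenmacher, Anal. PDE 7 (2014), 159–214.

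[C76] B. Connes, *Sur les coefficients des séries trigonométriques convergentes sphériquement*, C. R. Acad. Sci. Paris Sér. A 283 (1976).

[D26] Z. Deng, *Endpoint exclusion for bounded damping on the standard flat two-torus*, arXiv:2611.26631.

[DK20] K. Datchev and P. Kleinhenz, *Sharp polynomial decay rates for the damped wave equation with Hölder-like damping*, Proc. Amer. Math. Soc. 148 (2020), 3417–3425.

[DKP25] K. Datchev, P. Kleinhenz and A. Prouff, *Geometry of wave damping on the torus*, arXiv:2509.05239.

[J90] S. Jaffard, *Contrôle interne exact des vibrations d'une plaque rectangulaire*, Portugal. Math. 47 (1990), 423–429.

[K19] P. Kleinhenz, *Stabilization rates for the damped wave equation with Hölder-regular damping*, Comm. Math. Phys. 369 (2019), 1187–1205.

[K25] P. Kleinhenz, *Sharp energy decay rates for the damped wave equation on the torus via non-polynomial derivative bound conditions*, arXiv:2502.09745.

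[RSS19] J. Rozendaal, D. Seifert and R. Stahn, *Optimal rates of decay for operator semigroups on Hilbert spaces*, Adv. Math. 346 (2019), 359–388.

[Sh26] H. Shin, *From rough local mass to logarithmic spectral ladders for damped waves*, arXiv:2606.15218.

[Sun23] C. Sun, *Sharp decay rate for the damped wave equation with convex-shaped damping*, Int. Math. Res. Not. (2023); arXiv:2106.11782.

[T09] L. Tartar, *The General Theory of Homogenization*, Springer, 2009.

[Z74] A. Zygmund, *On Fourier coefficients and transforms of functions of two variables*, Studia Math. 50 (1974), 189–201.
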